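\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\Qgr}{\mathsf{Qgr}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\supp}{\mathrm{supp}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Rlim}{Rlim}
\newcommand{\lra}{\longrightarrow}
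\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\iii}{\mathcal{I}}
\newcommand{\kkk}{\mathcal{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\www}{\mathcal{W}}

\title[On the tensor product of derived categories]{On the tensor product of derived categories of Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Grothendieck categories $\ccc$ and $\ddd$ over a field, we compare $D(\ccc) \otimes D(\ddd)$ with the derived category of the tensor product $\ccc \boxtimes \ddd$. We show that they agree as soon as one of $D(\ccc)$, $D(\ddd)$ is dualizable, but not in general. For quasicoherent sheaves on two noetherian algebraic stacks with affine diagonal and the resolution property, the comparison fails precisely when the characteristic is positive and both stacks have a geometric stabilizer containing $\Ga$. It also fails for sheaves on the Hilbert cube, so a product of hypercomplete $\infty$-toposes need not be hypercomplete. Finally, we construct $\ccc$ and $\ddd$ for which $D(\ccc) \otimes D(\ddd)$ is not the derived category of any Grothendieck category.
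\end{abstract}

\maketitle

\section{Introduction}

Non-commutative algebraic geometry uses two kinds of models for spaces: Grothendieck abelian categories, and large enhanced triangulated categories. Both come with a product. For Grothendieck categories this is the tensor product $\boxtimes$ of Lowen, Ramos Gonz\'alez and Shoikhet \cite{LRS}. It satisfies
\begin{equation}\label{eqab}
\Qch(X) \boxtimes \Qch(Y) \cong \Qch(X \times Y)
\end{equation}
for projective schemes \cite{LRS}, and for large classes of schemes and stacks \cite{schappi}, \cite{brandenburg}, \cite{stefanich1}. On the triangulated side there is Lurie's tensor product $\otimes$ of presentable stable $\infty$-categories \cite{HA}, developed for well generated dg categories in \cite{LR}. The problem of relating the two, under a flatness hypothesis, was raised in \cite[\S 5.4]{LRS}. We work over a field $k$, where flatness is automatic. There is a canonical functor
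\begin{equation}\label{eqphi}
\Phi: D(\ccc) \otimes D(\ddd) \lra D(\ccc \boxtimes \ddd),
\end{equation}
and we say that the \emph{K\"unneth formula holds} for $(\ccc, \ddd)$ if $\Phi$ is an equivalence. The question is thus whether the product of two non-commutative spaces depends on the model in which it is formed. We prove the following.

\begin{enumerate}
\item[(i)] If $D(\ccc)$ is dualizable, for instance compactly generated, then the K\"unneth formula holds for every $\ddd$ (Theorem \ref{thmdual}).
\item[(ii)] Let $X$ and $Y$ be noetherian algebraic stacks over $k$ with affine diagonal and the resolution property. Then
$$D(\Qch(X)) \otimes D(\Qch(Y)) \lra D(\Qch(X \times Y))$$
fails to be an equivalence if and only if $k$ has positive characteristic and both $X$ and $Y$ have a geometric stabilizer containing $\Ga$ (Theorem \ref{thmstacks}).
\item[(iii)] Over every field, the K\"unneth formula fails for sheaves on two copies of the Hilbert cube (Theorem \ref{thmcube}). Consequently, the product of two hypercomplete $\infty$-toposes need not be hypercomplete (Corollary \ref{cortopos}).
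\item[(iv)] Over every field, there are $\ccc$ and $\ddd$ such that $D(\ccc) \otimes D(\ddd)$ is not equivalent, as a triangulated category, to the derived category of any Grothendieck category (Theorem \ref{thmnot}).
\end{enumerate}

By (ii), the formula fails already for the rational representations of $\mathrm{SL}_2$ in characteristic $p$. By (iv), no change in the definition of $\boxtimes$ can repair it.

In \S \ref{parcomp} we construct $\Phi$ and show that its kernel consists of the objects which can be built from tensor products of complexes in arbitrarily negative degrees. In \S \ref{pardual} we prove (i). When $D(\ccc)$ has compact generators of finite cohomological dimension, this follows quickly from the description of the kernel. The point of (i) is that no such bound is needed. Our proof uses ideals of morphisms between compact objects, a technique of Krause \cite{krause1} which was adapted to t-structures in \cite{saorinstovicek}.

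In \S \ref{parbranch} we construct nonzero objects in the kernel of $\Phi$. They are telescopes of morphisms $x_n \boxtimes 1 + 1 \boxtimes y_n$, where $x_n$ and $y_n$ are cohomology classes on the two factors. To remove a class in an acyclic complex on the first factor, one has to give up a long but finite stretch of the $x_n$, and during that stretch the $y_n$ keep the telescope alive. The two factors can take turns indefinitely. The examples are modelled on the infinite tensor products of Dwyer and Palmieri \cite{dwyerpalmieri}, and the argument is borrowed from Cohen forcing, although no set theory is used in it. It gives (iii) and one half of (ii). The proof of (ii) is completed in \S \ref{parstacks}, and (iv) is proved in \S \ref{parnot}.

Earlier K\"unneth formulas for stacks concern the category $D_{\mathrm{qc}}(X)$ of complexes with quasicoherent cohomology; see \cite{BFN}, \cite{drinfeldgaitsgory}, \cite{stefanich1}, \cite{stefanich2}, and \cite{toen} for schemes. The special role of $\Ga$ in positive characteristic was discovered by Neeman \cite{neeman}, who showed that $D(\Rep(\Ga))$ is not left complete. The condition on stabilizers in (ii) is the one found by Hall, Neeman and Rydh \cite{HNR} as an obstruction to compact generation, and used by Stefanich \cite{stefanich2} to characterize dualizability of $D_{\mathrm{qc}}(X)$. To our knowledge, no pair for which \eqref{eqphi} fails to be an equivalence was known. We return to the relation with these works in \S \ref{parrel}.

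\section{Tensor product of derived categories}\label{parcomp}

Throughout, $k$ is a field, and abelian and stable categories and the functors between them are $k$-linear. In this section we construct the functor \eqref{eqphi} from presentations by linear sites, and describe its kernel without reference to the sites.

\subsection{Conventions}
Derived categories are unbounded and cohomologically graded. We regard the derived category of a Grothendieck category as a presentable stable $\infty$-category; limits and colimits in it are homotopy limits and colimits. For presentable stable $\sss$ and $\sss'$, the tensor product $\sss \otimes \sss'$ over $D(k)$ receives the universal bilinear functor $(M,N) \longmapsto M \boxtimes N$ preserving colimits in each variable \cite[\S 4.8]{HA}. For presentable localizing subcategories $\nnn \subseteq \sss$ and $\nnn' \subseteq \sss'$, the universal property gives
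\begin{equation}\label{eqquot}
(\sss/\nnn) \otimes (\sss'/\nnn') = (\sss \otimes \sss')/\LLL,
\end{equation}
where $\LLL$ is the localizing subcategory generated by the objects $M \boxtimes M'$ with $M \in \nnn$ or $M' \in \nnn'$.

\subsection{The comparison functor}
Write $\ccc = \Mod(\AAA)/\www_{\AAA}$ and $\ddd = \Mod(\BBB)/\www_{\BBB}$ for small linear categories $\AAA$, $\BBB$ and localizing Serre subcategories $\www_{\AAA}$, $\www_{\BBB}$. Let $\www_1$ (resp. $\www_2$) consist of the $\AAA \otimes \BBB$-modules which lie in $\www_{\AAA}$ in the first variable (resp. in $\www_{\BBB}$ in the second variable). By \cite[\S\S 2.2, 2.5, 2.7]{LRS} we have
$$\ccc \boxtimes \ddd = \Mod(\AAA \otimes \BBB)/\www,$$
where $\www$ consists of the modules having a continuous well-ordered filtration with successive quotients in $\www_1 \cup \www_2$.

The category $D(\ccc)$ is the quotient of $D(\AAA)$ by the subcategory $D_{\www_{\AAA}}(\AAA)$ of complexes with cohomology in $\www_{\AAA}$ \cite[\S 5]{AJS}, and likewise for $\ddd$ and $\ccc \boxtimes \ddd$. By \eqref{eqquot},
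$$\ttt := D(\ccc) \otimes D(\ddd) = D(\AAA \otimes \BBB)/\LLL,$$
with $\LLL$ generated by the $M \boxtimes M'$ with $M \in D_{\www_{\AAA}}(\AAA)$ or $M' \in D_{\www_{\BBB}}(\BBB)$. Since $k$ is a field, these generators have cohomology in $\www_1$ or $\www_2$. Hence $\LLL \subseteq D_{\www}(\AAA \otimes \BBB)$, and we obtain $\Phi$ as a Verdier quotient functor. We denote its kernel by $\kkk(\ccc, \ddd)$. The K\"unneth formula holds if and only if $\kkk(\ccc, \ddd) = 0$.

Let $\ttt^{\leq -n} \subseteq \ttt$ be the smallest full subcategory closed under coproducts, extensions and the shift $[1]$ which contains $M \boxtimes M'$ for all $M \in D^{\leq -n}(\ccc)$ and $M' \in D^{\leq 0}(\ddd)$. It is closed under colimits.

\begin{proposition}\label{propkernel}
We have $\kkk(\ccc, \ddd) = \bigcap_n \ttt^{\leq -n}$.
\end{proposition}

\begin{proof}
The functor $\Phi$ sends $\ttt^{\leq -n}$ into $D^{\leq -n}(\ccc \boxtimes \ddd)$, so it kills the intersection.

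Conversely, the bar resolution in the second variable resolves $F \in \www_1$ by coproducts of modules $F(-,B) \boxtimes \BBB(-,B')$. Hence $\www_1 \subseteq \LLL$, and similarly $\www_2 \subseteq \LLL$. Since $\LLL$ is closed under extensions and filtered colimits, it contains $\www$, and then every bounded below complex with cohomology in $\www$. An object $M \in D_{\www}(\AAA \otimes \BBB)$ is therefore isomorphic in $\ttt$ to $\tau^{\leq -n}M$ for every $n$. A free resolution of this truncation shows that its image lies in $\ttt^{\leq -n}$.
\end{proof}

\begin{corollary}\label{corfun}
Let $F: D(\ccc) \lra D(\ccc')$ preserve colimits and send $D^{\leq 0}(\ccc)$ into $D^{\leq d}(\ccc')$ for some $d$. Then $F \otimes 1$ sends $\kkk(\ccc, \ddd)$ into $\kkk(\ccc', \ddd)$.
\end{corollary}

\section{Tensor product with a dualizable factor}\label{pardual}

Recall that $D(\ccc)$ is dualizable if and only if there is a fully faithful functor $\iota: D(\ccc) \lra \sss$ into a compactly generated category which has a colimit preserving right adjoint $\rho$ (see \cite[\S D.7]{SAG}, \cite{efimov}). In this section we prove:

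\begin{theorem}\label{thmdual}
If $D(\ccc)$ is dualizable, then the K\"unneth formula holds for $(\ccc, \ddd)$ for every Grothendieck category $\ddd$.
\end{theorem}

\subsection{Morphisms between compact objects}
Fix $\iota$ and $\rho$ as above, and put $\uuu_n = \iota(D^{\leq -n}(\ccc))$. These subcategories of $\sss$ are closed under colimits and extensions. We have $\uuu_{n+1} = \uuu_n[1] \subseteq \uuu_n$ and $\bigcap_n \uuu_n = 0$. Let $\iii_n$ be the ideal of morphisms between compact objects of $\sss$ which factor through an object of $\uuu_n$.

\begin{lemma}\label{lemfactor}
Every morphism $c \lra U$ with $c$ compact and $U \in \uuu_n$ factors as $c \lra c' \lra U$ with the first morphism in $\iii_n$.
\end{lemma}

\begin{proof}
The coreflection $\tau = \iota \tau^{\leq -n} \rho$ onto $\uuu_n$ preserves filtered colimits. Write $U$ as a filtered colimit of compact objects $c_i$. Then $U = \colim_i \tau c_i$, so the given morphism factors as $c \lra \tau c_i \lra c_i \lra U$ for some $i$.
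\end{proof}

For $M \in \sss \otimes D(\ddd)$ and compact $c \in \sss$, put
$$h_M(c) = H^0\big((\RHom(c,-) \otimes 1)(M)\big) \in \ddd.$$
This is cohomological in $c$, and it is homological and coproduct preserving in $M$. Since $\sss \otimes D(\ddd)$ is the category of contravariant exact linear functors from the compact objects of $\sss$ to $D(\ddd)$, we have $h_M = 0$ only if $M = 0$. We say that $M$ satisfies
\begin{itemize}
\item[$(P_n)$] if for every compact $c$, the object $h_M(c)$ is the sum of the images of the maps $g^{\ast}: h_M(c') \lra h_M(c)$ with $g: c \lra c'$ in $\iii_n$.
\end{itemize}

\begin{lemma}\label{lemPn}
If $M \in \ttt^{\leq -n}$, then $(\iota \otimes 1)(M)$ satisfies $(P_n)$.
\end{lemma}

\begin{proof}
For $U \in \uuu_n$ and $E \in D^{\leq 0}(\ddd)$ we have
$$h_{U \boxtimes E}(c) = \bigoplus_{j \geq 0} \Hom(c, U[j]) \otimes H^{-j}(E),$$
so $U \boxtimes E$ satisfies $(P_n)$ by Lemma \ref{lemfactor}. The property is stable under coproducts. If $M$ satisfies $(P_n)$, then $M[1]$ satisfies $(P_{n+1})$, and hence $(P_n)$. It remains to treat a triangle
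$$M' \lra M \lra M'' \stackrel{\partial}{\lra} M'[1]$$
in which $M'$ and $M''$ satisfy $(P_n)$.

By an element of an object of $\ddd$ we mean a morphism into it. A statement about an element holds \emph{locally} if it holds after restriction to each member of a jointly epimorphic family. In a Grothendieck category such families are stable under pullback and composition. So $(P_n)$ says that every element of $h_M(c)$ is locally of the form $g^{\ast}y$ with $g \in \iii_n$. Elements of this form are closed under sums.

Let $x$ be an element of $h_M(c)$. Locally, its image in $h_{M''}(c)$ is $g^{\ast}y$ with $g: c \lra c_1$ in $\iii_n$. Let $v: c_1 \lra c_2$ be the cofibre of $g$. Since $g^{\ast} \partial y = 0$, the element $\partial y$ locally comes from $h_{M'[1]}(c_2)$. By $(P_{n+1})$ for $M'[1]$, we locally have $\partial y = (wv)^{\ast}z$ with $w: c_2 \lra c_3$ in $\iii_{n+1}$. Let $f: c_4 \lra c_1$ be the fibre of $wv$. Then $\partial f^{\ast} y = 0$, so $f^{\ast}y$ locally lifts to an element $\tilde{y}$ of $h_M(c_4)$.

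We claim that $g = f \tilde{g}$ with $\tilde{g} \in \iii_n$. Factor $g$ through $U \in \uuu_n$ and $w$ through $U' \in \uuu_{n+1}$. The fibre $F$ of the composition $U \lra c_1 \lra c_2 \lra U'$ lies in $\uuu_n$. The morphism $c \lra U$ lifts to $F$ because $vg = 0$. The morphism $F \lra U \lra c_1$ is killed by $wv$, so it lifts to $c_4$. The composition $\tilde{g}: c \lra F \lra c_4$ proves the claim.

Now $x - \tilde{g}^{\ast}\tilde{y}$ maps to zero in $h_{M''}(c)$, so it locally comes from $h_{M'}(c)$. By $(P_n)$ for $M'$ it is locally of the required form, and hence so is $x$.
\end{proof}

\subsection{Vanishing of the kernel}

\begin{proof}[Proof of Theorem \ref{thmdual}]
Suppose $\kkk(\ccc, \ddd)$ contains a nonzero object, and let $M$ be its image under $\iota \otimes 1$. Then $M \neq 0$, because $\rho \otimes 1$ is a retraction of $\iota \otimes 1$. By Proposition \ref{propkernel} and Lemma \ref{lemPn}, $M$ satisfies $(P_n)$ for all $n$.

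Choose a compact $c_0$ with $h_M(c_0) \neq 0$. Using $(P_n)$, we inductively choose $c_{n-1} \lra c_n$ in $\iii_n$ such that $h_M(c_n) \lra h_M(c_0)$ is nonzero. In particular all compositions $c_0 \lra c_n$ are nonzero, so $\colim_n c_n \neq 0$ by compactness of $c_0$. On the other hand, $c_{n-1} \lra c_n$ factors through some $U_n \in \uuu_n$. Hence $\colim_n c_n = \colim_n U_n$ lies in $\bigcap_n \uuu_n = 0$, a contradiction.
\end{proof}

Combining Theorem \ref{thmdual} with \cite[\S 4.3]{LRS}, we obtain a derived Segre formula for non-commutative projective schemes, with a homological hypothesis on one factor only.

\begin{corollary}
Let $A$ and $B$ be connected graded algebras, finitely generated in degree $1$, and suppose $D(\Qgr(A))$ is compactly generated. Then
$$D(\Qgr(A)) \otimes D(\Qgr(B)) \cong D\big(\Qgr(\textstyle\bigoplus_n A_n \otimes B_n)\big).$$
\end{corollary}

\section{Tensor product of branching categories}\label{parbranch}

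In this section we introduce a property of a single Grothendieck category such that the K\"unneth formula fails whenever both factors have it. We then verify it in two examples.

\subsection{Branching categories}
For a finite word $s = s_1 \cdots s_n$ in the letters $0$ and $1$, put $\supp(s) = \{ i \mid s_i = 1 \}$, and let $\bar{s}$ be the word obtained by exchanging $0$ and $1$.

\begin{definition}\label{defbranch}
A Grothendieck category $\ccc$ is \emph{branching} if we can write $D(\ccc) = \sss/\nnn$, with $\sss$ presentable stable and $\nnn$ a presentable localizing subcategory, and find
\begin{itemize}
\item an object $O \in \sss$ with image in $D^{\leq 0}(\ccc)$, and morphisms $x_i: O \lra O[2]$ for $i \geq 1$;
\item colimit preserving functors $\Gamma_s: \sss \lra D(k)$ for all words $s$, with natural transformations $\Gamma_s \lra \Gamma_{s0}$ and $\Gamma_s \lra \Gamma_{s1}$;
\item a class $e \in H^0\Gamma_{\varnothing}(O)$,
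\end{itemize}
such that the following hold. Here $x_I$ is the composition of the $x_i$, $i \in I$, in increasing order.
\begin{itemize}
\item[(B1)] For every $N \in \nnn$ and every word $s$, we have $\colim_r \Gamma_{s0^r}(N) = 0$.
\item[(B2)] For $s$ of length $n$ and $I \subseteq \{1, \dots, n\}$, the image of $x_I e$ in $H^{\ast}\Gamma_s(O)$ is zero if $I \not\subseteq \supp(s)$, and nonzero if $I = \supp(s)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thmbranch}
If $\ccc$ and $\ddd$ are branching, then the K\"unneth formula fails for $(\ccc, \ddd)$.
\end{theorem}

\begin{proof}
Denote the data for $\ddd$ by $\sss'$, $\nnn'$, $O'$, $y_i$, $\Gamma'_s$, $e'$. In $\sss \otimes \sss'$, put $z_i = x_i \boxtimes 1 + 1 \boxtimes y_i$ and
$$M = \colim \big( O \boxtimes O' \stackrel{z_1}{\lra} O \boxtimes O'[2] \stackrel{z_2}{\lra} O \boxtimes O'[4] \stackrel{z_3}{\lra} \cdots \big).$$
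By Proposition \ref{propkernel}, the image of $M$ in $D(\ccc) \otimes D(\ddd)$ lies in $\kkk(\ccc, \ddd)$. We have to show that $M$ does not belong to the subcategory $\LLL$ of \eqref{eqquot}.

Consider the colimit preserving functors
$$\Delta_s = \Gamma_s \otimes \Gamma'_{\bar{s}}: \sss \otimes \sss' \lra D(k).$$
There are natural transformations $\Delta_s \lra \Delta_t$ whenever $t$ extends $s$. Call an object $N$ \emph{negligible} if for every $s$, every class in $H^{\ast}\Delta_s(N)$ vanishes in $H^{\ast}\Delta_t(N)$ for some extension $t$ of $s$.

The negligible objects form a localizing subcategory. Indeed, a class for a coproduct has finitely many components, which can be killed one after the other. For a triangle $N' \lra N \lra N''$, we first kill the image of the class for $N''$, then lift to a class for $N'$ and kill the lift.

The generators of $\LLL$ are negligible. We have
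$$H^{\ast}\Delta_s(N \boxtimes N') = H^{\ast}\Gamma_s(N) \otimes H^{\ast}\Gamma'_{\bar{s}}(N').$$
By (B1), for large $r$ a given class vanishes at $t = s0^r$ if $N \in \nnn$, and at $t = s1^r$ if $N' \in \nnn'$. So all objects of $\LLL$ are negligible.

Suppose $M$ is negligible. Then for some $t$ and $n$, the class $z_n \cdots z_1 (e \otimes e')$ vanishes in $H^{\ast}\Delta_t(O \boxtimes O')$. After extending $t$ or increasing $n$, we may assume that $t$ has length $n$. The class equals
$$\sum_{I \subseteq \{1, \dots, n\}} x_I e \otimes y_{\{1, \dots, n\} \setminus I}\, e'.$$
By (B2), a term vanishes unless $I \subseteq \supp(t)$ and $\{1, \dots, n\} \setminus I \subseteq \supp(\bar{t})$, that is, unless $I = \supp(t)$. The remaining term is a tensor product of two nonzero vectors. This is a contradiction, so $M \notin \LLL$.
\end{proof}

\subsection{Representations of the additive group}

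\begin{proposition}\label{propGa}
Let $K$ be a field extension of $k$ of characteristic $p > 0$. The $k$-linear category $\ccc = \Rep_K(\Ga)$ is branching.
\end{proposition}

\begin{proof}
Recall that $\ccc$ is the category of modules over the distribution algebra
$$R = K[u_1, u_2, \dots]/(u_1^p, u_2^p, \dots)$$
in which every element is killed by almost all $u_i$. Put $\Lambda = K[u]/(u^p)$, and let $R_n = \Lambda^{\otimes n}$ be the subalgebra of $R$ generated by $u_1, \dots, u_n$. In this proof, undecorated tensor products are over $K$. We view $R_n$-modules as objects of $\ccc$ by letting $u_i$ act by zero for $i > n$.

Let $\sss$ be the stable $\infty$-category of complexes of injective objects of $\ccc$, and let $\nnn$ consist of the acyclic ones. Since $\ccc$ is locally noetherian, $\sss$ is compactly generated, its coproducts are computed termwise, and $\sss/\nnn = D(\ccc)$ \cite{krause2}. Let $O$ be an injective resolution of $K$. Let $x_i \in \Ext^2_{\ccc}(K,K)$ be the class obtained from a generator $x \in \Ext^2_{\Lambda}(K,K)$ by letting $u_i$ act as $u$ and the other variables as zero.

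Consider the following truncations of the minimal free resolution of $K$ over $\Lambda$, both ending in degree $0$:
$$C_0 = \Lambda, \qquad C_1 = \big(\Lambda \xrightarrow{u^{p-1}} \Lambda \xrightarrow{\ u\ } \Lambda\big).$$
The pullback of $x$ along the augmentation is zero on $C_0$ and nonzero on $C_1$. For $s$ of length $n$, put $C_s = C_{s_1} \otimes \dots \otimes C_{s_n}$. This is a bounded complex of finite free $R_n$-modules, so $\Gamma_s = \Hom^{\bullet}_R(C_s, -)$ preserves colimits. The augmentation of the last factor gives $\Gamma_s \lra \Gamma_{s0}$ and $\Gamma_s \lra \Gamma_{s1}$. We take $e = 1 \in K$.

For (B1), let $N \in \nnn$, and let $N_m \subseteq N$ be the subcomplex killed by all $u_i$ with $i > m$. Since $C_{s0^r} = C_s \otimes_{R_n} R_{n+r}$, we have
$$\colim_r \Gamma_{s0^r}(N) = \colim_r \Hom^{\bullet}_{R_n}(C_s, N_{n+r}) = \Hom^{\bullet}_{R_n}(C_s, N).$$
This complex is acyclic, because $N$ is acyclic and $C_s$ is a bounded complex of free modules.

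For (B2), note that $H^j\Gamma_s(O) = \Hom_{D(\ccc)}(C_s, K[j])$. The class $x_I e$ comes from the morphism in $D(R_n)$ which is the external product of $x|_{C_{s_i}}$ for $i \in I$ and of the augmentations for $i \notin I$. That morphism is nonzero if and only if $I \subseteq \supp(s)$. The functor $D(R_n) \lra D(\ccc)$ is faithful, since restriction to $R_n \subseteq R$ is a retraction of it.
\end{proof}

\subsection{Sheaves on the Hilbert cube}
For a space $X$, let $\Sh(X)$ be the category of sheaves of $k$-vector spaces. For locally compact Hausdorff spaces, the product of the associated locales is spatial, so that $\Sh(X) \boxtimes \Sh(Y) = \Sh(X \times Y)$.

\begin{theorem}\label{thmcube}
Let $X$ and $Y$ be locally compact Hausdorff spaces which contain a copy of the Hilbert cube. Then $\Sh(X)$ and $\Sh(Y)$ are branching. Hence
$$D(\Sh(X)) \otimes D(\Sh(Y)) \lra D(\Sh(X \times Y))$$
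is not an equivalence.
\end{theorem}

\begin{proof}
Let $\sss$ be the $\infty$-category of $D(k)$-valued sheaves on $X$, not assumed hypercomplete. Let $\nnn$ consist of the sheaves with vanishing stalks. The quotient $\sss/\nnn$ is the category of hypercomplete sheaves, which is $D(\Sh(X))$ \cite[\S 2.1.2]{SAG}. We use the following facts about compact subsets $Z \subseteq X$ from \cite[\S\S 7.1.5, 7.2.1, 7.2.3, 7.3.4]{HTT}.
\begin{enumerate}
\item The functor $N \longmapsto \Gamma(Z, N|_Z)$ preserves colimits.
\item If $Z$ is the intersection of a decreasing sequence of compact subsets $Z_r$, then $\Gamma(Z, N|_Z) = \colim_r \Gamma(Z_r, N|_{Z_r})$.
\item If $Z$ is a compact manifold, a sheaf on $Z$ with vanishing stalks is zero.
\end{enumerate}

The Hilbert cube contains $Z_{\varnothing} = \prod_{i \geq 1} S^2$. Let $O$ be the constant sheaf on $Z_{\varnothing}$, pushed forward to $X$. Let $x_i \in H^2(Z_{\varnothing}, k)$ be the generator coming from the $i$-th sphere, and let $e = 1$. For $s$ of length $n$, let $Z_s \subseteq Z_{\varnothing}$ be the subspace on which the $i$-th coordinate equals a fixed base point for all $i \leq n$ with $s_i = 0$. Put $\Gamma_s(N) = \Gamma(Z_s, N|_{Z_s})$.

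Condition (B2) follows from the cohomology of a product of spheres. The intersection $\bigcap_r Z_{s0^r}$ is a finite product of spheres, so (B1) follows from (2) and (3). We conclude by Theorem \ref{thmbranch}.
\end{proof}

\section{Quasicoherent sheaves on algebraic stacks}\label{parstacks}

In this section, a \emph{stack} is a noetherian algebraic stack over $k$ with affine diagonal and the resolution property: every coherent sheaf is a quotient of a vector bundle. Examples are the quotients of quasi-projective schemes by linearized actions of affine algebraic groups. By the theorem of Totaro and Gross \cite{totaro}, \cite{gross}, every stack has the form $[Z/\GL_n]$ with $Z$ quasi-affine. Formula \eqref{eqab} holds for stacks by \cite{schappi}; see also \cite{stefanich1}.

Following the terminology of \cite{HNR}, we call $X$ \emph{poorly stabilized} if $k$ has positive characteristic and the stabilizer of some geometric point of $X$ has a subgroup isomorphic to $\Ga$.

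\begin{theorem}\label{thmstacks}
Let $X$ and $Y$ be stacks.
\begin{enumerate}
\item If $X$ is not poorly stabilized, the K\"unneth formula holds for $(\Qch(X), \ddd)$ for every Grothendieck category $\ddd$.
\item If $X$ and $Y$ are both poorly stabilized, it fails for $(\Qch(X), \Qch(Y))$.
\end{enumerate}
\end{theorem}

\subsection{Quasi-affine morphisms}
Write $D(X) = D(\Qch(X))$. The vector bundles generate $\Qch(X)$, and hence generate $D(X)$ as a localizing subcategory. They also provide derived tensor products and derived pullbacks $f^{\ast}$ (see \cite{cisinskideglise}). We write $f_{\ast}$ for the right adjoint of $f^{\ast}$.

Let $f: V \lra X$ be a quasi-affine morphism of stacks. An injective object of $\Qch(V)$ is a summand of the direct image of a sheaf on an affine smooth cover, so it has no higher direct images under $f$. Thus $f_{\ast}$ computes the usual higher direct images, and it has finite cohomological dimension. It can therefore be computed on arbitrary complexes of injectives. As coproducts of injectives are injective, $f_{\ast}$ preserves colimits. The projection formula holds for vector bundles, and hence in general. Finally, since $f$ is quasi-affine, the pullbacks of vector bundles on $X$ generate $\Qch(V)$.

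Fix a Grothendieck category $\ddd$ and put $\kkk_X = \kkk(\Qch(X), \ddd)$.

\begin{lemma}\label{lemqaff}
If $f: V \lra X$ is quasi-affine and $\kkk_X = 0$, then $\kkk_V = 0$.
\end{lemma}

\begin{proof}
The functor $f_{\ast} \otimes 1$ sends $\kkk_V$ into $\kkk_X$ by Corollary \ref{corfun}. It is conservative, because the image of its left adjoint $f^{\ast} \otimes 1$ generates $D(V) \otimes D(\ddd)$.
\end{proof}

The category $D(X)$ acts on $D(X) \otimes D(\ddd)$ through the first factor. Let $\mathrm{Ann}_X \subseteq D(X)$ consist of the objects $F$ with $F \otimes M = 0$ for all $M \in \kkk_X$. It is a localizing tensor ideal, and $\kkk_X = 0$ if and only if $\ooo_X \in \mathrm{Ann}_X$.

\begin{lemma}\label{lemann}
Let $f: V \lra X$ be quasi-affine and suppose $\kkk_V = 0$.
\begin{enumerate}
\item We have $f_{\ast}F \in \mathrm{Ann}_X$ for all $F \in D(V)$.
\item If $f$ is finite, flat and surjective, then $\kkk_X = 0$.
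\end{enumerate}
\end{lemma}

\begin{proof}
For $M \in \kkk_X$ we have $(f^{\ast} \otimes 1)(M) = 0$ by Corollary \ref{corfun}. So (1) follows from the projection formula.

In (2), $E = f_{\ast}\ooo_V \in \mathrm{Ann}_X$ is a vector bundle of everywhere positive rank. Every quasicoherent sheaf $F$ is a quotient of $E \otimes E^{\vee} \otimes F \in \mathrm{Ann}_X$. Hence $\ooo_X$ has a left resolution by sheaves in $\mathrm{Ann}_X$, and so belongs to $\mathrm{Ann}_X$.
\end{proof}

\subsection{Proof of Theorem \ref{thmstacks}}
Write $X = [Z/\GL_n]$ with $Z$ quasi-affine.

\begin{proof}[Proof of (2)]
Choose a point of $X$ with values in an algebraically closed field $K$ whose stabilizer contains $\Ga$. This gives $f: B_K\Ga \lra X$ and an embedding $\Ga \subseteq \GL_{n,K}$. As $\Ga$ has no nontrivial characters, Chevalley's theorem realizes $\GL_{n,K}/\Ga$ as an orbit in a representation, so this quotient is quasi-affine. Thus $B_K\Ga \lra B\GL_n$ is quasi-affine. Since $X \lra B\GL_n$ is representable and separated, $f$ is quasi-affine. Similarly there is a quasi-affine morphism $B_{K'}\Ga \lra Y$.

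If the K\"unneth formula held for $(\Qch(X), \Qch(Y))$, then by Lemma \ref{lemqaff}, applied in each variable, it would hold for $(\Rep_K(\Ga), \Rep_{K'}(\Ga))$. This contradicts Theorem \ref{thmbranch} and Proposition \ref{propGa}.
\end{proof}

\begin{proof}[Proof of (1)]
Suppose first that $k$ has characteristic zero. We have $\kkk_Z = 0$ by Lemma \ref{lemqaff} applied to $Z \lra \mathrm{Spec}(k)$. Since $\GL_n$ is linearly reductive, $\ooo_X$ is a summand of the direct image of $\ooo_Z$. We conclude by Lemma \ref{lemann}(1).

In positive characteristic, the hypothesis says that the reduced identity component of every geometric stabilizer is a torus. By noetherian induction we may assume $\kkk_{X'} = 0$ for all closed substacks $X' \neq X$. By Lemma \ref{lemann}(1), $\mathrm{Ann}_X$ then contains every quasicoherent sheaf killed by a nonzero ideal. If $X$ is not integral, $\ooo_X$ is an extension of two such sheaves and we are done.

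Let $X$ be integral. It has a dense open substack $V$ which is a gerbe over an integral affine scheme $S$ \cite[Tag 06RC]{stacks}. Over a suitable finite extension $K$ of the function field of $S$, the generic fibre of $V$ becomes $B_KG$, where $G$ contains a split torus $T$ with $G/T$ finite. Then $B_KT$ is a finite flat cover of the generic fibre. After shrinking $S$, this spreads out to a finite, flat and surjective morphism $S' \times BT \lra V$ with $S'$ affine. The category $\Qch(S' \times BT)$ is a category of graded modules, so $\kkk_{S' \times BT} = 0$ by Theorem \ref{thmdual}. By Lemma \ref{lemann}(2), $\kkk_V = 0$.

Let $j: V \lra X$ be the inclusion. We have $j_{\ast}\ooo_V \in \mathrm{Ann}_X$ by Lemma \ref{lemann}(1). The cone of $\ooo_X \lra j_{\ast}\ooo_V$ is bounded. Its cohomology sheaves vanish on $V$, so they are filtered unions of coherent sheaves killed by nonzero ideals. Hence the cone lies in $\mathrm{Ann}_X$, and so does $\ooo_X$.
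\end{proof}

\section{A tensor product which is not a derived category}\label{parnot}

So far we have only considered the particular functor $\Phi$. In this section we show that derived categories of Grothendieck categories are not closed under $\otimes$, even up to abstract equivalence.

\begin{theorem}\label{thmnot}
There are Grothendieck categories $\ccc$ and $\ddd$ and a nonzero object $M \in D(\ccc) \otimes D(\ddd)$ which is killed by every coproduct preserving homological functor with values in a Grothendieck category. In particular, $D(\ccc) \otimes D(\ddd)$ is not equivalent, as a triangulated category, to the derived category of any Grothendieck category.
\end{theorem}

The second statement follows from the first, since on a derived category the functor $\bigoplus_n H^n$ kills no nonzero object.

Recall that a morphism in a compactly generated category is \emph{phantom} if its composition with every morphism from a compact object is zero. By \cite[\S 2]{krause1}, phantom morphisms are killed by every coproduct preserving homological functor with values in a Grothendieck category. We will construct $M$ as a telescope of images of phantom morphisms. The difficulty is to keep it from vanishing.

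\subsection{Inverse systems}
For a poset $P$, let $\Mod(P)$ be the category of inverse systems of vector spaces on $P$, with derived category $D(P)$. Let $J = \prod_{n \geq 1} \omega_n$ with the product order, where $\omega_n$ is the $n$-th uncountable initial ordinal. Let $U \in \Mod(J)$ be the coproduct of all representable systems, so that $U(\xi)$ has basis $\{ j \in J \mid j \geq \xi \}$. Let $C$ be the cone of the augmentation $U \lra k$ to the constant system. Since $k$ is the filtered colimit of the representable systems, the morphism $k \lra C$ is phantom in $D(J)$.

A linear functor $\Psi: \Mod(k) \lra \Mod(k)$ is automatically exact. For an infinite cardinal $\mu$, call $\Psi$ \emph{$\mu$-small} if for every $W$, every element of $\Psi(W)$ lies in $\Psi(W')$ for a subspace $W' \subseteq W$ of dimension at most $\mu$. If $\Psi$ is $\mu$-small, then so is $\Psi(- \otimes W)$ for every $W$.

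\begin{lemma}\label{lemdepth}
If $\Psi$ is $\aleph_0$-small, then $\Rlim_J \Psi(U) = 0$.
\end{lemma}

\begin{proof}
Let $U_d \in \Mod(\omega_d)$ be the system for which $U_d(\xi)$ has as basis the interval $[\xi, \omega_d)$. We first note that $\lim_{\omega_d} \Psi'(U_d) = 0$ for every $\aleph_{d-1}$-small $\Psi'$. Indeed, the limit is the intersection of the subspaces $\Psi'(U_d(\xi))$ of $\Psi'(U_d(0))$. By regularity of $\omega_d$, any given element of $\Psi'(U_d(0))$ comes from the span of $[0,\xi)$ for some $\xi < \omega_d$, and this span is a complement to $U_d(\xi)$.

Next we show by induction on $d \geq 0$ that for every $\aleph_0$-small $\Psi$,
\begin{equation}\label{eqdepth}
\Rlim_{\omega_1 \times \dots \times \omega_d} \Psi(U_1 \otimes \dots \otimes U_d) \in D^{\geq d}(k).
\end{equation}
This is clear for $d = 0$. For $d \geq 1$ and a vector space $W$, put
$$L(W) = \Rlim_{\omega_1 \times \dots \times \omega_{d-1}} \Psi(U_1 \otimes \dots \otimes U_{d-1} \otimes W).$$
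By induction $L(W) \in D^{\geq d-1}(k)$. We compute $L(W)$ by the standard complex, whose terms are products over finite chains in the indexing poset. A cocycle has at most $\aleph_{d-1}$ components, each of which involves a subspace of $W$ of countable dimension. So the functor $H^{d-1}L$ is $\aleph_{d-1}$-small. The complex in \eqref{eqdepth} is $\Rlim_{\omega_d} L(U_d)$. It lies in $D^{\geq d-1}(k)$, and its cohomology in degree $d-1$ is $\lim_{\omega_d} H^{d-1}L(U_d) = 0$. This proves \eqref{eqdepth}.

Finally, for every $d$ we have $J = \omega_1 \times \dots \times \omega_d \times J'$ and $U = U_1 \otimes \dots \otimes U_d \otimes U'$ with $U' \in \Mod(J')$. Taking the limit over the first $d$ coordinates first, we find $\Rlim_J \Psi(U) \in D^{\geq d}(k)$.
\end{proof}

For a vector space $W$, put $Q(W) = W^{\N}/W^{(\N)}$, and let $\delta: W \lra Q(W)$ be the diagonal. Let $\Theta(W) \subseteq W^{\ast\ast}$ be the union of the double duals of the subspaces of $W$ of at most countable dimension. The functor $\Theta$ is $\aleph_0$-small, and there is a natural map $W \lra \Theta(W)$, which is bijective for $W = k$. We apply $Q$ and $\Theta$ termwise to complexes of inverse systems.

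Let $\pi: J^{n+1} \lra J^n$ be the projection forgetting the last factor. The pullback $\pi^{\ast}$ has the right adjoint $\pi_{\ast}$ given by the limit over that factor. Consider the bounded complexes $X_n = C^{\boxtimes n}$ on $J^n$, with $X_0 = k$. The morphism $k \lra C$ gives
$$u_n: \pi^{\ast}X_n = X_n \boxtimes k \lra X_n \boxtimes C = X_{n+1}.$$

\begin{lemma}\label{lemtheta}
\begin{enumerate}
\item The morphism $\Theta X_n \lra R\pi_{\ast}\Theta X_{n+1}$ adjoint to $\Theta u_n$ is an isomorphism in $D(J^n)$.
\item The morphism $\delta: \Theta X_n \lra Q\Theta X_n$ is a split monomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $J$ has contractible nerve, $R\pi_{\ast}\pi^{\ast} \cong 1$. The cone of $\Theta u_n$ is the bounded complex $\Theta(X_n \boxtimes U)[1]$. At a given point of $J^n$, its terms have the form $\Theta(W \otimes U)$. They are killed by $\Rlim_J$ by Lemma \ref{lemdepth}.

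(2) Choose a linear form $\varphi$ on $Q(k)$ with $\varphi\delta(1) = 1$. Send a sequence $(w_i)_i$ in $\Theta(W)$ to the element $f \longmapsto \varphi((w_i(f))_i)$ of $W^{\ast\ast}$. All $w_i$ lie in $W'^{\ast\ast}$ for a single subspace $W'$ of at most countable dimension, and then so does this element. We obtain a retraction $Q\Theta(W) \lra \Theta(W)$ of $\delta$ which is natural in $W$.
\end{proof}

\subsection{The first factor}
From now on, $a$ runs through the finite sequences of natural numbers. We write $|a|$ for the length of $a$, and $ai$ for the sequence obtained by appending $i \in \N$.

An object of $\ccc$ is a family of systems $V_a \in \Mod(J^{|a|})$ together with morphisms
$$d: \pi^{\ast}V_a \lra \bigoplus_{i \in \N} V_{ai}$$
such that all compositions $\pi^{\ast}\pi^{\ast}V_a \lra \bigoplus_{i,j} V_{aij}$ vanish. Kernels and colimits are computed componentwise, and the subobjects generated by one element have bounded cardinality. Hence $\ccc$ is a Grothendieck category.

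Let $\iota_a: \Mod(J^{|a|}) \lra \ccc$ place a system at $a$ and zero elsewhere. It is exact and preserves coproducts, and we use the same symbol on derived categories. The exact functor $V \longmapsto V_{ai}$ has a right adjoint $E_{ai}$. Because $d^2 = 0$, the object $E_{ai}N$ has only two components, $N$ at $ai$ and $\pi_{\ast}N$ at $a$, with $d$ given by the counit. So we have exact sequences
$$0 \lra \iota_{ai}N \lra E_{ai}N \lra \iota_a \pi_{\ast}N \lra 0.$$
Applying them to homotopically injective complexes, we obtain natural triangles
\begin{equation}\label{eqtri}
\iota_{ai}N \lra RE_{ai}N \lra \iota_a R\pi_{\ast}N \stackrel{\partial_i}{\lra} \iota_{ai}N[1]
\end{equation}
for $N \in D(J^{|a|+1})$. The following lemma exploits the non-exactness of products in $\ccc$.

\begin{lemma}\label{lemsplit}
If $\delta: N \lra QN$ is a split monomorphism in $D(J^{|a|+1})$, then
$$\partial = (\partial_i)_i: \iota_a R\pi_{\ast}N \lra \prod_{i \in \N} \iota_{ai}N[1]$$
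is a split monomorphism in $D(\ccc)$.
\end{lemma}

\begin{proof}
The functor $\iota_{\varnothing}$ is right adjoint to $V \longmapsto V_{\varnothing}$, and $RE_{ai}$ and $R\pi_{\ast}$ are right adjoints as well. By \eqref{eqtri} and induction on $|a|$, every $\iota_a$ preserves products in the derived categories.

Take $N$ homotopically injective. The product of the $RE_{ai}N$ over $i$ is computed by the termwise product $EN$ in $\ccc$. By adjunction, $EN$ has $N$ at each $ai$, has $\pi_{\ast}(N^{(\N)})$ at $a$, and is zero elsewhere. Thus the product of the triangles \eqref{eqtri} gives a triangle
$$EN \stackrel{\alpha}{\lra} \iota_a \pi_{\ast}(N^{\N}) \stackrel{\beta}{\lra} \prod_i \iota_{ai}N[1],$$
in which $\alpha$ factors through $\iota_a\pi_{\ast}(N^{(\N)})$. The canonical morphism
$$\iota_a \pi_{\ast}(N^{\N}) \lra \iota_a \pi_{\ast}QN \lra \iota_a R\pi_{\ast}QN$$
therefore kills $\alpha$, and so factors through $\beta$. Composing with the diagonal, we see that the split monomorphism $\iota_a R\pi_{\ast}\delta$ factors through $\partial$.
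\end{proof}

For $|a| = n$, consider the objects
$$G_a = \iota_a X_n[n], \qquad H_a = \iota_a \Theta X_n[n]$$
of $D(\ccc)$ and the natural morphisms $z_a: G_a \lra H_a$. Note that $z_{\varnothing}$ is the identity of $\iota_{\varnothing}k \neq 0$. Define $g_{ai}$ as the composition
\begin{equation}\label{eqg}
G_a \cong \iota_a R\pi_{\ast}\pi^{\ast}X_n[n] \stackrel{\partial_i}{\lra} \iota_{ai}\pi^{\ast}X_n[n+1] \stackrel{u_n}{\lra} G_{ai}.
\end{equation}
Define $h_{ai}: H_a \lra H_{ai}$ in the same way, using $\Theta u_n$. By naturality of $\partial_i$ we have $z_{ai}g_{ai} = h_{ai}z_a$. For the same reason, $h_{ai}$ is the isomorphism of Lemma \ref{lemtheta}(1) followed by $\partial_i$ for $N = \Theta X_{n+1}$. By Lemmas \ref{lemtheta}(2) and \ref{lemsplit}, the morphism $(h_{ai})_i$ has a retraction $t_a: \prod_i H_{ai} \lra H_a$. Consequently
\begin{equation}\label{eqt}
t_a \circ (z_{ai}g_{ai})_i = z_a.
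\end{equation}

\subsection{The second factor}
By a \emph{diagram} we mean a family of objects $F_a$ with morphisms $F_a \lra F_{ai}$. The indexing category is free on a tree, so no coherence data are needed for diagrams in an $\infty$-category. Let $r_a$ be the diagram of vector spaces with value $k$ on the extensions of $a$, including $a$ itself, and zero elsewhere. It corepresents evaluation at $a$.

Let $\ddd$ be the category of diagrams of vector spaces for which all maps $F_a \lra \prod_i F_{ai}$ are bijective. This is the category of sheaves on the tree for the topology in which $a$ is covered by the $ai$, so it is a Grothendieck category.

Both sheafification and the inclusion of $\ddd$ into all diagrams are exact. Hence $D(\ddd)$ is the category of complexes of diagrams with cohomology in $\ddd$. These are the local objects for the morphisms $\bigoplus_i r_{ai} \lra r_a$ and their shifts. By \eqref{eqquot}, $\ttt = D(\ccc) \otimes D(\ddd)$ is the localization of the category of diagrams in $D(\ccc)$ at the morphisms
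\begin{equation}\label{eqcover}
\bigoplus_i V \boxtimes r_{ai} \lra V \boxtimes r_a, \qquad V \in D(\ccc).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmnot}]
In $\ttt$, put $M_n = \bigoplus_{|a| = n} G_a \boxtimes r_a$. Using the inverses of \eqref{eqcover}, we obtain morphisms
$$M_n \cong \bigoplus_{|a| = n,\, i} G_a \boxtimes r_{ai} \xrightarrow{\ \bigoplus g_{ai} \boxtimes 1\ } M_{n+1}.$$
Put $M = \colim_n M_n$.

By \eqref{eqg}, $g_{ai} \boxtimes 1$ factors through the image of the phantom morphism $k \lra C$ under the colimit preserving functor
$$D(J) \lra \ttt: Z \longmapsto \iota_{ai}(X_n \boxtimes Z)[n+1] \boxtimes r_{ai}.$$
So a coproduct preserving homological functor from $\ttt$ to a Grothendieck category kills every $M_n \lra M_{n+1}$ and its shifts. Therefore it kills $M$.

It remains to show that $M \neq 0$. Let $G$ be the diagram formed by the $G_a$ and the $g_{ai}$. The canonical morphisms $G_a \boxtimes r_a \lra G$ give morphisms $M_n \lra G$ in $\ttt$ which are compatible up to homotopy. Thus $M_0 \lra G$ factors through $M$, and it suffices to show that $M_0 \lra G$ is nonzero in $\ttt$.

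For a diagram $F$ in $D(\ccc)$, put
$$P(F) = \Rlim_n \prod_{|a| = n} \RHom(F_a, H_a),$$
where the transition maps are the products of the compositions
$$\prod_i \RHom(F_{ai}, H_{ai}) \lra \RHom\Big(F_a, \prod_i H_{ai}\Big) \stackrel{t_a}{\lra} \RHom(F_a, H_a).$$
The contravariant functor $P$ sends colimits to limits. It inverts the morphisms \eqref{eqcover}, since each of them is an isomorphism at all sufficiently long sequences. So $P$ factors through $\ttt$.

By \eqref{eqt} and the Milnor sequence, there is a class in $H^0P(G)$ with components $z_a$. Its image in $H^0P(G_{\varnothing} \boxtimes r_{\varnothing})$ has the component $z_{\varnothing} \neq 0$ for $n = 0$. Hence $M_0 \lra G$ is nonzero in $\ttt$.
\end{proof}

\section{Relation with other tensor products}\label{parrel}

The tensor product of Grothendieck categories is a linear analogue of the product of toposes. In this section we deduce a non-linear consequence of our results, and compare them with the K\"unneth formulas for completed categories.

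\subsection{The product of $\infty$-toposes}

\begin{corollary}\label{cortopos}
Let $\mathcal{X}$ be the $\infty$-topos of hypercomplete sheaves on the Hilbert cube $X$. The product of $\mathcal{X}$ with itself in the category of $\infty$-toposes is not hypercomplete.
\end{corollary}

\begin{proof}
The product is the tensor product $\mathcal{X} \otimes \mathcal{X}$ of presentable $\infty$-categories \cite[\S 4.8.1]{HA}. Its category of $D(k)$-valued sheaves is therefore $\ttt = D(\Sh(X)) \otimes D(\Sh(X))$, and $M \boxtimes N$ is the tensor product of the pullbacks along the two projections. Hence objects of $\ttt^{\leq -n}$ have no cohomology sheaves in degrees greater than $-n$. By Theorem \ref{thmcube} and Proposition \ref{propkernel}, there is a nonzero object of $\ttt$ all of whose cohomology sheaves vanish. This cannot happen on a hypercomplete $\infty$-topos.
\end{proof}

\subsection{Completed tensor products and future prospects}
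For separated and for complete Grothendieck prestable $\infty$-categories, Lurie forms a tensor product by applying $\otimes$ and then passing to the separated quotient or to the completion \cite[\S C.4]{SAG}. In this language, Proposition \ref{propkernel} identifies $D(\ccc \boxtimes \ddd)$ with the separated tensor product of $D(\ccc)$ and $D(\ddd)$. Our examples show that the passage to the separated quotient cannot be omitted.

For the stacks of \S \ref{parstacks}, Stefanich proved that $D_{\mathrm{qc}}(X \times Y)$ is the left completion of $D_{\mathrm{qc}}(X) \otimes D_{\mathrm{qc}}(Y)$ \cite{stefanich1}. Left completion kills all infinitely connective objects, so such a formula does not detect the kernel of $\Phi$. Nor does the failure of left completeness in \cite{neeman}, \cite{HNR} by itself produce an object of that kernel, since the t-structure on a derived category is separated even when it is not complete.

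We leave two questions open. The first is whether the resolution property can be removed from Theorem \ref{thmstacks}. The second is whether the dichotomy in that theorem extends to other classes of locally noetherian categories: if the K\"unneth formula holds for $(\ccc, \ddd)$, must one of the two factors satisfy it with every Grothendieck category?

\begin{thebibliography}{99}

\bibitem{AJS}
L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez, and M.~J. Souto Salorio, \emph{Localization in categories of complexes and unbounded resolutions}, Canad. J. Math. \textbf{52} (2000), 225--247.

\bibitem{BFN}
D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010), 909--966.

\bibitem{brandenburg}
M.~Brandenburg, \emph{Localizations of tensor categories and fiber products of schemes}, arXiv:2002.00383.

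\bibitem{cisinskideglise}
D.-C. Cisinski and F.~D\'eglise, \emph{Local and stable homological algebra in Grothendieck abelian categories}, Homology Homotopy Appl. \textbf{11} (2009), 219--260.

\bibitem{drinfeldgaitsgory}
V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013), 149--294.

\bibitem{dwyerpalmieri}
W.~G. Dwyer and J.~H. Palmieri, \emph{The Bousfield lattice for truncated polynomial algebras}, Homology Homotopy Appl. \textbf{10} (2008), 413--436.

\bibitem{efimov}
A.~I. Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem{gross}
P.~Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. \textbf{4} (2017), 501--522.

\bibitem{HNR}
J.~Hall, A.~Neeman, and D.~Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu \textbf{18} (2019), 1087--1111.

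\bibitem{krause1}
H.~Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. \textbf{139} (2000), 99--133.

\bibitem{krause2}
H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.

\bibitem{LR}
W.~Lowen and J.~Ramos Gonz\'alez, \emph{On the tensor product of well generated dg categories}, J. Pure Appl. Algebra \textbf{226} (2022), 106843.

\bibitem{LRS}
W.~Lowen, J.~Ramos Gonz\'alez, and B.~Shoikhet, \emph{On the tensor product of linear sites and Grothendieck categories}, arXiv:1607.03608.

\bibitem{HTT}
J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies, vol. 170, Princeton University Press, 2009.

\bibitem{HA}
J.~Lurie, \emph{Higher algebra}, 2017, available from the author's web page.

\bibitem{SAG}
J.~Lurie, \emph{Spectral algebraic geometry}, 2018, available from the author's web page.

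\bibitem{neeman}
A.~Neeman, \emph{Non-left-complete derived categories}, Math. Res. Lett. \textbf{18} (2011), 827--832.

\bibitem{saorinstovicek}
M.~Saor\'{\i}n and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{t-Structures with Grothendieck hearts via functor categories}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem{schappi}
D.~Sch\"appi, \emph{Ind-abelian categories and quasi-coherent sheaves}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 391--423.

\bibitem{stacks}
The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{stefanich1}
G.~Stefanich, \emph{Tannaka duality and $1$-affineness}, arXiv:2311.04515.

\bibitem{stefanich2}
G.~Stefanich, \emph{Dualizability of derived categories of algebraic stacks}, preprint, 2025.

\bibitem{toen}
B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. \textbf{167} (2007), 615--667.

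\bibitem{totaro}
B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004), 1--22.

\end{thebibliography}
\end{document}
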